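# A short proof of Freudenburg's affine Nagata theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freudenburg proved that an affine subalgebra of a polynomial ring $K[s]$, not contained in the field $K$, embeds in a polynomial ring $F[s]$ that is algebraic over it. We give a short, self-contained proof. We impose relations on the coefficients for as long as the subalgebra stays embedded, and show that the resulting extension is automatically algebraic. The same argument answers Freudenburg's question about Laurent polynomial rings and reproves Nagata's theorem for fields.

## 1. Introduction

Rings are commutative with identity, and $s$ and $T$ are indeterminates. We prove the following theorem.

**Theorem 1** (Freudenburg [F, Theorem 2.1]). *Let $k$ be a field and $R$ a finitely generated $k$-algebra. Suppose that $R\subset K[s]$ and $R\not\subset K$ for some field $K$. Then there are a field $F\supset k$ and a $k$-algebra embedding $R\hookrightarrow F[s]$ such that $F[s]$ is algebraic over $R$.*

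Here $k\subset K$ automatically, because the units of $K[s]$ lie in $K$. The field $F$ that we construct is finitely generated over $k$, so $F(s)$ is a finite extension of $\operatorname{Frac}R$.

### Previous work

Theorem 1 is the affine analogue of a theorem of Nagata on subfields of $K(s)$ ([N, Theorem 2]; see also [O, Theorem 5.2]), which is stated below as Corollary 5.

Shrinking an ambient ring by specialization is a classical technique. Eakin [E] proved a related embedding theorem for subrings of $k[x_1,\dots,x_n]$. For algebraically closed $k$, Crachiola and Makar-Limanov [CM, proof of Lemma 4.2] treat the case of transcendence degree one by specializing coefficients. Also for algebraically closed $k$, Jelonek and Lasoń [JL, Proposition 2.2] prove a geometric counterpart of Theorem 1, using general linear sections and the theorem on dimensions of fibres.

The simplest earlier proof of the full theorem that I know is Freudenburg's. It has four parts.

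1. Pass from $R$ to the graded algebra generated by its leading forms.
2. Prove a structure lemma placing that algebra in a ring $\hat L[cs^d]$, where $\hat L$ is the algebraic closure of its field of degree-zero fractions.
3. Apply the Nullstellensatz over $\hat L$ to specialize the coefficients, and use the structure lemma to prove injectivity on $R$.
4. Compare the transcendence degrees of $R$, the graded algebra, and $\hat L[s]$.

### What is new

The new point is that a *maximal* specialization of the coefficients that is injective on $R$ is automatically algebraic over $R$. Injectivity then holds by definition, and there is no auxiliary ground field to construct. The proof uses no graded algebra, algebraic closure, general position argument, or comparison of dimensions. It treats all fields $k$ alike.

The proof does not quote the Nullstellensatz either. Its only lemma is a variant of Zariski's lemma, proved here in full by the classical argument of Zariski [Z] and Artin–Tate [AT]. I claim no novelty for that lemma.

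Because the proof does not rely on leading forms, it also works when denominators are allowed. Section 3 uses this to answer affirmatively the question that closes [F]. I know of no earlier answer to it.

## 2. The proof

**Lemma 2.** *Let $B$ be a domain that is finitely generated as an algebra over a field $E$. Let $F$ be any subfield of $B$, not necessarily containing $E$. Then every element of $F$ is algebraic over $E$.*

*Proof.* Suppose that $x\in F$ is transcendental over $E$. Extend it to a transcendence basis $x,y_1,\dots,y_m\in B$ of $\operatorname{Frac}B$ over $E$, and put $P=E[x,y_1,\dots,y_m]$. Each of the finitely many generators of $B$ is a root of a nonzero polynomial over $P$. Let $g\ne0$ be the product of the leading coefficients of these polynomials. Then every element of $B$ is integral over $P[1/g]$.

Let $p$ be a monic irreducible polynomial over the prime field. Then $1/p(x)\in F\subset B$, so $1/p(x)$ satisfies a monic equation over $P[1/g]$, say of degree $n$. Multiplying this equation by $p(x)^{n-1}$ gives $1/p(x)\in P[1/g]$. Thus $p(x)$ divides a power of $g$ in the polynomial ring $P$, and so shares an irreducible factor with $g$. But there are infinitely many such $p$ (Euclid), and the elements $p(x)$ are pairwise coprime in $P$ (Bézout). This is impossible, since $g$ has only finitely many irreducible factors. ∎

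*Proof of Theorem 1.* Fix $f\in R\setminus K$, with leading coefficient $c$. Let $A\subset K$ be the $k$-algebra generated by $1/c$ and the coefficients of a finite set of generators of $R$. Then $R\subset A[s]$.

Since $A$ is Noetherian, there is an ideal $I$ of $A$ that is maximal subject to $R\cap I[s]=0$. Replace $A$ by $A/I$, and identify $R$ with its image in the new ring $A[s]$. The image of $c$ is a unit, so $f$ still has positive degree. The maximality of $I$ now says:

$$\text{every nonzero } a\in A \text{ divides, in } A[s], \text{ a nonzero element of } R. \tag{$*$}$$

In particular $A$ is a domain: if $a,a'\in A$ divide nonzero elements $r,r'\in R$, then $aa'$ divides $rr'\neq0$. Put

$$F=\operatorname{Frac}A,\qquad E=\operatorname{Frac}R\subset F(s),\qquad B=E[A,s]\subset F(s).$$

The domain $B$ is finitely generated over $E$. For $0\neq a\in A$, statement $(*)$ gives $ab=r$ with $b\in A[s]$ and $0\ne r\in R$, so $1/a=b/r\in B$. Hence $F\subset B$, and by Lemma 2 every element of $F$ is algebraic over $E$.

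Finally, write $f=\sum a_is^i$ with $a_i\in A$. Then $s$ is a root of $\sum a_iT^i-f$, a polynomial of positive degree in $T$ whose coefficients are algebraic over $E$. So $s$ is algebraic over $E$ as well, and $F[s]$ is algebraic over $R$. ∎

## 3. Further consequences of the argument

Theorem 1 is now proved, and nothing in this section is needed for it. We first allow a denominator.

**Theorem 3.** *Let $k\subset K$ be fields and let $h\in K[s]$ be monic. Let $R\subset K[s,1/h]$ be a finitely generated $k$-subalgebra with $R\not\subset K$. Then there are a field $F\supset k$, a monic polynomial $\bar h\in F[s]$, and a $k$-algebra embedding $R\hookrightarrow F[s,1/\bar h]$ such that $F(s)$ is finite over $\operatorname{Frac}R$. If $h\in k[s]$, one can take $\bar h=h$.*

*Proof.* Choose $f=u/v\in R\setminus K$, where $u=\sum u_is^i\in K[s]$ and $v=\sum v_is^i$ is a power of $h$. Since $f\notin K$, the polynomials $u$ and $v$ are linearly independent over $K$. So some minor $c=u_iv_j-u_jv_i$ is nonzero.

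Write finitely many generators of $R$ as fractions whose denominators are powers of $h$. Let $A_0\subset K$ be the $k$-algebra generated by $1/c$ and the coefficients of $h$, of $u$, and of the numerators of these fractions. Then $R\subset A_0[s,1/h]$.

Choose an ideal $I$ of $A_0$ that is maximal subject to $R\cap IA_0[s,1/h]=0$. Put $A=A_0/I$, denote reduction modulo $I$ by a bar, and identify $R$ with its image in $A[s,1/\bar h]$. By maximality, every nonzero element of $A$ divides a nonzero element of $R$ in $A[s,1/\bar h]$.

As in Section 2, it follows that $A$ is a domain and that

$$F:=\operatorname{Frac}A\ \subset\ E[A,s,1/\bar h],\qquad\text{where } E=\operatorname{Frac}R\subset F(s).$$

By Lemma 2, every element of $F$ is algebraic over $E$. The element $s$ is a root of $\bar u(T)-f\,\bar v(T)$, and this polynomial is nonzero because the minor $\bar c$ is nonzero. Hence $F(s)$ is algebraic over $E$. It is also a finitely generated field extension of $E$, so it is finite over $E$. Reduction fixes $k$, so $\bar h=h$ when $h\in k[s]$. ∎

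The case $h=s$ answers the question at the end of [F].

**Corollary 4.** *Let $R$ be a finitely generated algebra over a field $k$. Suppose that $R\subset K[s,s^{-1}]$ and $R\not\subset K$ for some field $K$. Then there are a field $F\supset k$ and a $k$-algebra embedding $R\hookrightarrow F[s,s^{-1}]$ such that $F[s,s^{-1}]$ is algebraic over $R$.*

*Proof.* If $\lambda\in k\setminus\{0,1\}$, then $\lambda$ and $\lambda-1$ are both units of $K[s,s^{-1}]$, hence both monomials. This forces $\lambda\in K$. So $k\subset K$, and Theorem 3 applies with $h=s$. ∎

**Corollary 5** (Nagata [N]). *Let $K$ be a finitely generated field extension of $k$. Let $L$ be a field with $k\subset L\subset K(s)$ and $L\not\subset K$. Then $L$ has a finite extension of the form $F(s)$, where $F\supset k$ is a field and $s$ is transcendental over $F$.*

*Proof.* A subextension of a finitely generated field extension is finitely generated, so $L=k(f_1,\dots,f_n)$ for some $f_i\in K(s)$. Apply Theorem 3 to $R=k[f_1,\dots,f_n]$, with $h$ a monic common denominator of the $f_i$. ∎

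**Remark 6.** The embedding constructed in [F] preserves degrees in $s$, although this is not part of the theorem stated there. A variant of our proof recovers this property too.

In the proof of Theorem 1, choose $I$ instead to be maximal among the ideals that contain no leading coefficient of a nonzero element of $R$. These leading coefficients form a multiplicative set, so $I$ is prime. Reduction modulo $I$ is injective on $R$ and preserves degrees.

After replacing $A$ by $A/I$, every nonzero element of $A$ divides the leading term of a nonzero element of $R$. Let $F=\operatorname{Frac}A$, and let $E'\subset F(s)$ be the field generated over $k$ by these leading terms. Then $F\subset E'[A,s]$, so every element of $F$ is algebraic over $E'$ by Lemma 2. The same holds for $s$, since $E'$ contains the leading term of $f$.

Finally, as observed in [F], an algebraic relation over $k$ among nonzero elements $r_i\in R$ yields one among their leading terms: give the $i$-th variable weight $\deg r_i$ and take the part of highest weight. Hence

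$$\operatorname{tr.deg}_kF(s)=\operatorname{tr.deg}_kE'\le\operatorname{tr.deg}_kR,$$

and $F[s]$ is algebraic over $R$.

## References

[AT] E. Artin and J. Tate, *A note on finite ring extensions*, J. Math. Soc. Japan **3** (1951), 74–77.

[CM] A. Crachiola and L. Makar-Limanov, *On the rigidity of small domains*, J. Algebra **284** (2005), 1–12; arXiv:math/0406412.

[E] P. Eakin, *A note on finite dimensional subrings of polynomial rings*, Proc. Amer. Math. Soc. **31** (1972), 75–80.

[F] G. Freudenburg, *An affine version of a theorem of Nagata*, Kyoto J. Math. **55** (2015); arXiv:1405.6105.

[JL] Z. Jelonek and M. Lasoń, *Quantitative properties of the non-properness set of a polynomial map*, arXiv:1411.5011.

[N] M. Nagata, *A theorem on valuation rings and its applications*, Nagoya Math. J. **29** (1967), 85–91.

[O] J. Ohm, *On ruled fields*, J. Théor. Nombres Bordeaux **1** (1989), 27–49.

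[Z] O. Zariski, *A new proof of Hilbert's Nullstellensatz*, Bull. Amer. Math. Soc. **53** (1947), 362–368.

Statement numbers in [CM], [F] and [JL] refer to the arXiv versions.
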